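# Nearly Optimal Quantum Algorithms for Row Transformations and All Polynomial Operations on Amplitude-Encoded Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact quantum algorithms for amplitude-encoded matrices end with an ancilla measurement that often has a small success probability. We determine how far this probability can be raised. For row addition, row swapping and trace calculation we give circuits of logarithmic size that are optimal on one copy of the input. Our main result treats every polynomial operation and any number of copies. At fixed degree, one collective algorithm is optimal in the number of copies on every input, up to a logarithmic factor. For row transformations supplied as a quantum state, it saves up to a quadratic number of copies. For Gaussian elimination and inversion, it replaces the exponential cost of repeated postselection by a polynomial one. The bounds for matrix products and inverses are tight up to absolute constants.

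## I. Introduction

The algorithms of Shor [1] and Grover [2] showed how interference can shorten a computation. Harrow, Hassidim and Lloyd [3] brought this idea to linear algebra by storing a vector in the amplitudes of a state. A matrix can be stored in the same way, and one then needs to carry out row transformations, products and traces directly on that state.

Qi et al. [4] and Zenchuk et al. [5] developed exact algorithms of this kind, in which a unitary transformation is followed by a measurement that selects the result. Zenchuk et al. [6] treated the determinant and the inverse, with each row in a separate register, and named their exponentially small success probability as a central problem. In 2025 Liu, Tao, Lan and Fei [7] gave circuits for row addition, row swapping, trace and transpose. Their success probabilities are $G^2/8$, $1/24$, $|\operatorname{tr}A|^2/N^3$ and $1$, where $N$ is the number of rows and $G$ is the Frobenius norm of the result. They asked for methods that raise these probabilities. A controlled measurement has also been proposed to avoid postselection [8]. Any realization of it as a quantum operation is subject to the bounds proved below.

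Several general results are close to ours. Blass and Gurevich [9] found the optimal implementation of a linear map on one copy. Jiang, Zhang and Sun [10] characterized the functions that can be applied exactly to the amplitudes of a qubit. Hoch et al. [11] found the minimal number of copies for such a function and the optimal probability at that number, and showed by examples that extra copies can help. Nonlinear maps have also been treated through weighted states [12], approximately from copies [13], and with access to a preparation circuit [14, 15]. In [15], stored copies speed up the entrywise product.

To our knowledge, however, the number of copies needed for an exact nonlinear operation in high dimension has not been determined. Row addition becomes such an operation as soon as it is used for elimination, because the multiplier then depends on the unknown entries.

We first raise the three nontrivial probabilities of [7] to their optimal values $G^2/\varphi^2$, $1$ and $|\operatorname{tr}A|^2/N$, where $\varphi=(1+\sqrt5)/2$. This part is a direct application of the principle in [9].

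The main result concerns an arbitrary polynomial operation of degree $p$ with $D$ output entries. From its derivatives at the input we define a number $\Gamma$. To succeed with probability $1/2$, every exact algorithm needs at least $\max\{p,\Gamma/(10p^2)\}$ copies. A single algorithm, which does not know the input, needs only $p+O(\Gamma\log 2D)$. It has three key steps:

1. Take more copies than the degree requires.
2. Apply the polynomial to $p$ of them, and normalize by an operator on the remaining copies instead of by a constant.
3. Measure an ancilla and discard the remaining copies.

The table lists the resulting numbers of copies. The elimination row assumes bounded multipliers, and $\sigma_1\ge\dots\ge\sigma_N$ are the singular values of $A$.

| Operation | Repeating the best circuit on the minimal number of copies | This paper |
|---|---|---|
| $A\mapsto EA$, both unknown | $\Theta(N/G^2)$ | $\Theta\big(\sqrt N/G+(\lVert E\rVert^2+\lVert A\rVert^2)/G^2\big)$ |
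| Elimination with a $t\times t$ pivot block $A_{11}$ | $\Omega(t^t)$ | $\lVert A_{11}^{-1}\rVert_F^2$, tight up to a logarithm |
| Inversion | $\Omega(N^{N-1})$ | $\Theta\big(\sum_{i<N}\sigma_i^{-2}\big)$ |

As in [7], the input states are assumed to be given. No preparation circuit is available, so amplitude amplification cannot be used. For the collective algorithms we count copies and make no claim about gates.

Section II treats the operations of [7]. Section III gives the general algorithm and its lower bound. Section IV applies them to three types of row transformations, and Section V concludes.

## II. Elementary row transformations, trace and transpose

An $N\times M$ matrix $A=\{a_{ij}\}$ with $\|A\|_F=1$ is encoded as
$$|A\rangle=\sum_{i,j}a_{ij}|i\rangle_R|j\rangle_C .$$
We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm.

### A. Exact algorithms

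Let $V$ be the input space and $F:V\to\mathbb C^D$ a nonzero homogeneous polynomial map of degree $p\ge1$. We assume that the greatest common divisor of its components is squarefree. This is no restriction, since removing repeated factors changes neither the zeros nor the direction of $F$. Define the linear map $\hat F$ on the symmetric subspace $\mathrm{Sym}^pV$ by $\hat Fz^{\otimes p}=F(z)$.

The successful outcomes of a $k$-copy algorithm are described by Kraus operators $W_j:V^{\otimes k}\to\mathbb C^D$ with $\sum_jW_j^\dagger W_j\le I$. The algorithm is *exact* if $W_j\psi^{\otimes k}$ is a multiple of $F(\psi)$ for all $j$ and $\psi$. Its success probability on a unit vector is $P(\psi)=\sum_j\|W_j\psi^{\otimes k}\|^2$. This description covers ancillas, adaptive measurements and repetition.

**Lemma 1.** *For an exact algorithm, $W_jz^{\otimes k}=h_j(z)F(z)$, where $h_j$ is a homogeneous polynomial of degree $k-p$. If $k<p$, then $h_j=0$.*

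*Proof.* Write $F=cF'$, where $c$ is squarefree and the components of $F'$ are coprime. The polynomial map $W_jz^{\otimes k}$ equals $hF'$ for a rational function $h$. The reduced denominator of $h$ divides every component of $F'$, so $h$ is a polynomial. Moreover, $hF'$ vanishes wherever $c$ does. Each irreducible factor of $c$ therefore divides every component of $hF'$, and hence divides $h$. Thus $c$ divides $h$. ∎

For $k=p$ the $h_j$ are constants, and so
$$P(\psi)\le\|F(\psi)\|^2/\|\hat F\|^2. \tag{1}$$

### B. Adding one row to another and swapping two rows

Let $N=2^n$. The following steps add row $l$ to row $l'\ne l$.

**Step 1: Move the two rows onto one qubit.** Apply NOT gates to $R$ that send $l'$ to $0$. Choose a qubit $q$ on which $l\oplus l'$ equals $1$, and clear the other bits of $l\oplus l'$ by CNOT gates controlled by $q$. Flip an ancilla $B_1$ if all qubits of $R$ other than $q$ are $0$. Rows $l'$ and $l$ now correspond to $(B_1,q)=(1,0)$ and $(1,1)$.

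**Step 2: Apply the singular value decomposition.** There are one-qubit unitaries $U_1,U_2$ with
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}=U_1\begin{pmatrix}\varphi&0\\0&\varphi^{-1}\end{pmatrix}U_2 .$$
Apply $U_2$ to $q$, controlled by $B_1$. Rotate a fresh ancilla $B_2$ so that its amplitude on $|0\rangle$ is $1$ for $(B_1,q)=(1,0)$, is $\varphi^{-2}$ for $(1,1)$, and is $\varphi^{-1}$ for $B_1=0$. Then apply $U_1$ to $q$, controlled by $B_1$.

**Step 3: Undo Step 1 and measure $B_2$.** The component with $B_2=0$ is $\varphi^{-1}$ times the desired matrix. The success probability is $G^2/\varphi^2$.

To swap the two rows, replace Step 2 by a CNOT from $B_1$ to $q$. No measurement is needed. Both circuits have $O(n)$ gates, because a NOT with $n-1$ controls does [17].

### C. Trace calculation and transpose

For $M=N$, apply a CNOT from each qubit of $R$ to the matching qubit of $C$, followed by Hadamard gates on $R$. The amplitude of $|0\rangle_R|0\rangle_C$ becomes $\operatorname{tr}A/\sqrt N$. The transpose is the exchange of $R$ and $C$, as in [7].

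Row addition and the trace have operator norms $\varphi$ and $\sqrt N$. Comparison with (1) gives the following.

**Theorem 1.** *Row addition, row swapping and trace calculation can be performed with $O(\log N)$ gates and success probabilities $G^2/\varphi^2$, $1$ and $|\operatorname{tr}A|^2/N$. No exact one-copy algorithm does better on any input.*

## III. General polynomial operations

Fix a unit vector $\psi$ with $F(\psi)\neq0$. For $z_0\in\mathbb C$ and $z\perp\psi$, expand
$$F(z_0\psi+z)=\sum_{r=0}^p\frac{z_0^{p-r}}{r!}\,F^{(r)}z^{\otimes r},$$
where $F^{(r)}:\mathrm{Sym}^r(\psi^\perp)\to\mathbb C^D$ is the $r$th derivative. For $1\le r\le p$ define
$$\Gamma_r=\left(\frac{\|F^{(r)}\|^2}{r!\,\|F(\psi)\|^2}\right)^{1/r},\qquad \Gamma=\max_r\Gamma_r. \tag{2}$$
Let $\bar\Gamma_r$ be the same expression with $\|F^{(r)}\|_F$ in place of $\|F^{(r)}\|$. The definition resembles Smale's invariant for Newton's method [18], with different norms and factorials.

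### A. The collective algorithm

Let $k\ge p$, $m=k-p$ and $\kappa=k-p+1$. Steps 1–3 define the algorithm and do not depend on $\psi$. Steps 4 and 5 analyze it.

**Step 1: Apply the polynomial to $p$ copies.** Let $T$ be the restriction of $\hat F\otimes I$ to $\mathrm{Sym}^kV$. Thus
$$T:\mathrm{Sym}^kV\to\mathbb C^D\otimes\mathrm{Sym}^mV,\qquad Tz^{\otimes k}=F(z)\otimes z^{\otimes m}.$$
Put $X=TT^\dagger$.

**Step 2: Normalize on the remaining copies and measure.** Suppose that a positive definite operator $H$ on $\mathrm{Sym}^mV$ satisfies
$$X\le I\otimes H. \tag{3}$$
Then $W=(I\otimes H^{-1/2})T$ is a contraction, so it can be realized by one unitary transformation and one ancilla measurement. On success the state is
$$W\psi^{\otimes k}=F(\psi)\otimes H^{-1/2}\psi^{\otimes m}.$$
This is a product state, so discarding the second factor gives an exact algorithm. By Jensen's inequality, for every integer $s\ge1$,
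$$P(\psi)=\|F(\psi)\|^2\langle H^{-1}\rangle\ge\frac{\|F(\psi)\|^2}{\langle H^s\rangle^{1/s}}, \tag{4}$$
where the averages are taken in $\psi^{\otimes m}$.

The constant choice $H=\|\hat F\|^2I$ only recovers (1). For $D=1$ one can take $H=X$, and a closely related filter for a scalar entanglement invariant appears in [16]. For $D>1$ the difficulty is that $H$ must not act on the output register.

**Step 3: Choose the normalizing operator.** Let $\operatorname{tr}_1$ be the partial trace over $\mathbb C^D$. We use two choices,
$$H_s=(D\operatorname{tr}_1X^s)^{1/s},\qquad \bar H=\operatorname{tr}_1X .$$
Both are positive definite. Indeed, a vector $v$ in either kernel satisfies $T^\dagger(u\otimes v)=0$ for all $u$. Then $\langle u,F(z)\rangle\langle v,z^{\otimes m}\rangle$ vanishes identically for all $u$, which forces $v=0$.

Every $Y\ge0$ satisfies $Y\le D\,I\otimes\operatorname{tr}_1Y$, as one sees by averaging over the $D^2$ Weyl operators on the first factor. Hence $X^s\le I\otimes H_s^s$. The function $x^{1/s}$ is operator monotone, so $H_s$ satisfies (3).

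For $\bar H$, consider a block operator of the form $Y_{ij}=\sum_\mu C_{\mu j}^\dagger C_{\mu i}$. For any vector $v=(v_i)$,
$$\langle v|\,I\otimes\operatorname{tr}_1Y-Y\,|v\rangle=\sum_\mu\sum_{i<j}\|C_{\mu j}v_i-C_{\mu i}v_j\|^2\ge0. \tag{5}$$
This is the reduction criterion [19] for an operator with positive partial transpose. The $i$th component of $T$ is $\sqrt{m!/k!}\,F_i(\hat a)$, where $\hat a$ denotes the bosonic annihilation operators. Wick's normal ordering formula reads
$$F_i(\hat a)F_j(\hat a)^\dagger=\sum_\mu\frac1{\mu!}\,(\partial^\mu F_j)(\hat a)^\dagger\,(\partial^\mu F_i)(\hat a),$$
with the sum over multi-indices. So $X$ has the form required in (5), and $\bar H$ satisfies (3).

**Step 4: Separate the terms by their number of factors orthogonal to $\psi$.** Identify $\mathrm{Sym}^kV$ isometrically with $\bigoplus_j\mathrm{Sym}^j(\psi^\perp)$ through
$$(z_0\psi+z)^{\otimes k}=\bigoplus_j\binom kj^{1/2}z_0^{k-j}z^{\otimes j},$$
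and do the same for $\mathrm{Sym}^mV$. Call $j$ the level, and let $J$ be the operator equal to $j$ on level $j$. Comparing powers of $z_0$ gives $T=\sum_{r=0}^pT_r$, where $T_r$ maps level $j+r$ to level $j$ as
$$\binom mj^{1/2}\binom k{j+r}^{-1/2}\,\frac{F^{(r)}\otimes I}{r!}. \tag{6}$$
Falling factorials satisfy $(k)_{j+r}=(k)_r(k-r)_j\ge\kappa^r(m)_j$. The squared norm of (6) is therefore at most
$$\binom{j+r}r\Big(\frac{\Gamma_r}\kappa\Big)^r\|F(\psi)\|^2, \tag{7}$$
where the middle factor is $1$ for $r=0$. The case $j=0$ of (6) also gives
$$\langle\bar H\rangle=\sum_{r=0}^p\frac{\|F^{(r)}\|_F^2}{r!\,(k)_r}\le\|F(\psi)\|^2\Big[1+\sum_{r=1}^p(\bar\Gamma_r/\kappa)^r\Big]. \tag{8}$$

**Step 5: Bound the moments of $X$.** Put $y=1/(3s)$, and let $\alpha>0$ and $\alpha'\ge\alpha+y$. The binomial theorem gives $\binom{j+r}r\alpha^jy^r\le\alpha'^{\,j+r}$. Each $T_r$ maps distinct levels to distinct levels, so (7) implies
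$$\|\alpha^{J/2}\,T\,\alpha'^{-J/2}\|\le\Lambda:=\|F(\psi)\|\Big[1+\sum_{r=1}^p(3s\Gamma_r/\kappa)^{r/2}\Big]. \tag{9}$$

Take $w_i=\exp(i/s-1)$ for $0\le i\le2s$. Then $w_{i+1}-w_i\ge y$ and $w_i^{-1}-w_{i+1}^{-1}\ge y$. By (9) and its adjoint, both
$$w_i^{J/2}\,T\,w_{i+1}^{-J/2}\qquad\text{and}\qquad w_i^{J/2}\,T^\dagger\,w_{i+1}^{-J/2}$$
have norm at most $\Lambda$. Insert these weights between the $2s$ factors of $X^s=(TT^\dagger)^s$. A unit vector $v=u\otimes\psi^{\otimes m}$ has level $0$, so the two outer weights fix it. It follows that $\langle v|X^s|v\rangle\le\Lambda^{2s}$, and hence $\langle H_s^s\rangle\le D^2\Lambda^{2s}$.

Substituting this bound and (8) into (4) gives the success probabilities.

**Theorem 2.** *For every $F$, $k\ge p$ and integer $s\ge1$, the exact algorithms defined by $H_s$ and by $\bar H$ satisfy, respectively,*
$$P(\psi)\ge D^{-2/s}\Big[1+\sum_{r=1}^p(3s\Gamma_r/\kappa)^{r/2}\Big]^{-2}, \tag{10}$$
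$$P(\psi)\ge\Big[1+\sum_{r=1}^p(\bar\Gamma_r/\kappa)^r\Big]^{-1} \tag{11}$$
*on every input with $F(\psi)\ne0$. In particular, with $s=\lceil4\log_2 2D\rceil$, the first algorithm succeeds with probability at least $1/2$ whenever $k\ge p+120\,s\,\Gamma$.*

The last statement follows from $2^{-1/2}(1-40^{-1/2})^2>1/2$.

### B. Optimality of the algorithm

Consider any exact $k$-copy algorithm with $P=P(\psi)>0$. It may have been designed to perform well on this particular $\psi$. Fix $r$ with $\Gamma_r>0$, and let $\xi$ be a standard complex Gaussian vector in $\psi^\perp$.

**Step 1: Reduce to one scalar polynomial.** Take $h_j$ from Lemma 1. Choose a unit vector $(c_j)$ such that $h=\sum_jc_jh_j$ satisfies
$$|h(\psi)|^2=\sum_j|h_j(\psi)|^2=P/\|F(\psi)\|^2 .$$
Choose a unit vector $u$ with $\|u^\dagger F^{(r)}\|=\|F^{(r)}\|$, and put $f=\langle u,F\rangle$. By the Cauchy–Schwarz inequality, $\sum_jc_jW_j$ is a contraction. Hence $h(z)f(z)=\langle v,z^{\otimes k}\rangle$ for some $v\in\mathrm{Sym}^kV$ with $\|v\|\le1$.

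**Step 2: Remove the unknown factor $h$.** Let $v_j$ be the component of $v$ at level $j$. The Gaussian moment formula gives
$$\mathbb E\,|(hf)(\psi+\xi/\sqrt k)|^2=\sum_j\binom kj\frac{j!}{k^j}\|v_j\|^2\le1 .$$
By Jensen's inequality, the mean of the logarithm of the same quantity is at most $0$. The function $\ln|h|$ is subharmonic on complex lines, and the law of $\xi$ is invariant under phases. Therefore $\mathbb E\ln|h(\psi+\xi/\sqrt k)|\ge\ln|h(\psi)|$. Subtracting, we obtain
$$\mathbb E\ln|f(\psi+\xi/\sqrt k)|^2\le\ln\frac{\|F(\psi)\|^2}P. \tag{12}$$

**Step 3: Extract the $r$th derivative.** Let $\xi_1,\dots,\xi_r$ be independent copies of $\xi$, and set
$$Q(t_1,\dots,t_r)=f\Big(\psi+\frac{t_1\xi_1+\dots+t_r\xi_r}{\sqrt{kr}}\Big).$$
The coefficient of $t_1\cdots t_r$ in $Q$ is $(kr)^{-r/2}\mathcal B(\xi_1,\dots,\xi_r)$. Here $\mathcal B$ is the symmetric multilinear form given by $u^\dagger F^{(r)}$, and its Frobenius norm is $\|F^{(r)}\|$.

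For a polynomial of degree at most $p$ in each variable, Mahler's inequality [20] bounds the modulus of this coefficient by $p^r\exp\int\ln|Q|$. The integral is the mean over the torus $|t_1|=\dots=|t_r|=1$. At each point of the torus, $\sum_it_i\xi_i/\sqrt r$ is a standard Gaussian vector. Thus (12) gives
$$\mathbb E\ln|\mathcal B(\xi_1,\dots,\xi_r)|^2\le r\ln(krp^2)+\ln\frac{\|F(\psi)\|^2}P. \tag{13}$$

**Step 4: Bound the multilinear form from below.** For a nonzero linear map $L$, the ratio $\|L\xi\|^2/\|L\|_F^2$ is a convex combination of exponential variables of mean $1$. Each has mean logarithm $-\gamma$, where $\gamma$ is Euler's constant. By concavity,
$$\mathbb E\ln\|L\xi\|^2\ge\ln\|L\|_F^2-\gamma .$$
Contracting $\mathcal B$ with $\xi_1,\dots,\xi_r$ one at a time shows that the left side of (13) is at least $\ln\|F^{(r)}\|^2-r\gamma$. Since $r^r\le e^rr!$ and $e^{1+\gamma}<5$, we arrive at the following bound.

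**Theorem 3.** *Every exact $k$-copy algorithm satisfies, on every input with $F(\psi)\neq0$ and for every $r$ with $\Gamma_r>0$,*
$$P(\psi)\le\big(5p^2k/\Gamma_r\big)^r. \tag{14}$$
*In particular, $P(\psi)\ge1/2$ requires $k\ge\max\{p,\Gamma/(10p^2)\}$.*

So if any exact algorithm succeeds on an input with probability $1/2$ from $k$ copies, the algorithm of Theorem 2 does so from $O(kp^2\log2D)$ copies.

**Remark.** An exact algorithm tailored to one input needs no logarithm. Take $(I\otimes\langle\psi|^{\otimes m})T$ divided by its norm. By (7) with $j=0$, it succeeds on $\psi$ with probability at least $1/2$ once $\kappa\ge12\Gamma$. The Appendix shows that an algorithm serving all inputs must lose a factor that grows with $D$.

## IV. Three types of row transformations with unknown coefficients

### A. Row transformations given by a quantum state

A sequence of row transformations amounts to a left multiplication $A\mapsto EA$. Suppose that $E$ is also unknown, that $\|E\|_F=1$, and that we receive $k$ copies each of $|E\rangle$ and $|A\rangle$. Let $N\ge2$ be the number of rows of $A$, and put
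$$G=\|EA\|_F>0,\qquad \nu=\|E\|^2+\|A\|^2.$$
Both matrices have rank at most $N$, so $\nu\ge2/N$. The map $|E\rangle|A\rangle\mapsto|EA\rangle$ has norm $\sqrt N$. By the argument for (1), the optimal probability for one pair of copies is $G^2/N$.

**Step 1: Apply the product.** Let $\hat b_{il}$ and $\hat a_{lj}$ be the annihilation operators for the two families of copies. The operators $T_{ij}=\sum_l\hat b_{il}\hat a_{lj}$ define a map $T$ that sends the input to $k\,|EA\rangle|E\rangle^{\otimes(k-1)}|A\rangle^{\otimes(k-1)}$, with $|EA\rangle$ unnormalized. The commutation relations give
$$T_{ij}T_{i'j'}^\dagger=T_{i'j'}^\dagger T_{ij}+\delta_{jj'}\sum_l\hat b_{i'l}^\dagger\hat b_{il}+\delta_{ii'}\sum_l\hat a_{lj'}^\dagger\hat a_{lj}+N\delta_{ii'}\delta_{jj'}.$$

**Step 2: Choose the normalizing operator.** Regard the four terms as block operators. By (5), the first is at most $I\otimes\sum_{ij}T_{ij}^\dagger T_{ij}$.

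The second is the sum of the swaps between the output row register and the row registers of the $k-1$ remaining copies of $E$. This is a Jucys–Murphy element. It preserves the subspace on which those $k-1$ registers have Young diagram $\lambda$, and its eigenvalues there are contents of boxes that can be added to $\lambda$ [21]. It is therefore bounded by the observable $\lambda_1^E$, the length of the first row.

The third term is bounded in the same way by $\lambda_1^A$, defined on the column registers of the copies of $A$. Hence (3) holds for
$$H=\sum_{ij}T_{ij}^\dagger T_{ij}+\lambda_1^E+\lambda_1^A+N .$$

**Step 3: Measure the ancilla.** O'Donnell and Wright [22] proved that $\mathbb E\lambda_1\le xm+2\sqrt m$ for $m$ copies of a state with largest eigenvalue $x$. Also $4\sqrt k\le2k/N+2N\le k\nu+2N$. Thus $\langle H\rangle\le k^2G^2+2k\nu+3N$. As in (4), the success probability is at least $k^2G^2/\langle H\rangle$.

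**Step 4: Compare with every other algorithm.** Consider the quadratic map $F(E',A')=E'A'$ on the direct sum of the two matrix spaces, at $\psi=(E\oplus A)/\sqrt2$. Take $4k$ copies of $\psi$ and measure the summand in which each lies. By Chebyshev's inequality, with probability at least $3/4$ we obtain at least $k$ copies of each matrix. An exact algorithm for the product thus yields an exact algorithm for $F$, and (14) gives $\frac34P\le(80k/\Gamma_r)^r$.

Here $\|F(\psi)\|^2=G^2/4$. The unrestricted first derivative has squared norm $\nu/2$, and its value on $\psi$ has squared norm $G^2$. Hence $\Gamma_1\ge2\nu/G^2-4$.

The Hessian of one entry of $F$ has $2N$ singular values equal to $1$. At least $2N-2\ge N$ of them remain after restriction to $\psi^\perp$. Hence $\Gamma_2^2\ge2N/G^2$.

Together with $P\le1$, these estimates show that $1/P$ is at least a constant times $1+\nu/(kG^2)+N/(k^2G^2)$.

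**Theorem 4.** *From $k$ copies each of $|E\rangle$ and $|A\rangle$, one exact algorithm prepares the encoding of $EA$ with probability at least*
$$\frac{k^2G^2}{k^2G^2+2k\nu+3N}.$$
*No exact algorithm exceeds this by more than an absolute factor, for any $k$, $E$ and $A$. Success probability $1/2$ takes $\Theta(\sqrt N/G+\nu/G^2)$ copies.*

For example, if $E$ and $A$ are proportional to unitary matrices, the cost falls from $\Theta(N^2)$ copies to $\Theta(N)$.

### B. Gaussian elimination

Let $A_{11}$ be the leading $t\times t$ block of $A$, with $t<\min(N,M)$, and assume that it is invertible. Adding multiples of the first $t$ rows to the other rows performs
$$A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}\longmapsto A'=\begin{pmatrix}A_{11}&A_{12}\\0&S\end{pmatrix},\qquad S=A_{22}-A_{21}A_{11}^{-1}A_{12}.$$
This is the polynomial operation $F(A)=\det(A_{11})A'$, of degree $t+1$. The entries of $\det(A_{11})S$ are the minors of order $t+1$ that border $A_{11}$. They are irreducible, so the assumption of Section II A holds. Put $G=\|A'\|_F$ and
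$$\beta=\|A_{11}^{-1}\|_F^2,\qquad g=(1+\|A_{21}A_{11}^{-1}\|)^2(1+\|A_{11}^{-1}A_{12}\|)^2 .$$
Since $\beta\|A_{11}\|_F^2\ge t^2$, we have $\beta\ge t^2$ and $\beta G^2\ge1$.

A minor of order $p$ has norm $1$ as a functional on $\mathrm{Sym}^pV$. By (1), a circuit on $t+1$ copies therefore succeeds with probability at most $|\det A_{11}|^2G^2\le g\,t^{-t}$. We now analyze the collective algorithm.

**Step 1: Expand the determinant and the adjugate.** For a polynomial $\chi$, let $\|\chi\|_*^2$ be the mean of $|\chi|^2$ under the standard complex Gaussian measure. Monomials are orthogonal for this norm, and $\|z^\mu\|_*^2=\mu!$. If $\chi$ is homogeneous of degree $r$, then $\|\chi\|_*^2$ is the squared norm of its $r$th derivative divided by $r!$. Restriction to a subspace cannot increase this norm. Hence $\Gamma_r^r\|F(A)\|^2$ is at most the largest squared $*$-norm of the degree-$r$ part of $\langle u,F(A+Z)\rangle$, over unit vectors $u$.

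Let $B$ be an invertible matrix with singular values $\sigma_i$, and put $y_i=\sigma_i^{-2}$. Let $\Delta_r$ and $\Xi_r$ be the degree-$r$ parts in $Z$ of $\det(B+Z)/\det B$ and $\operatorname{adj}(B+Z)/\det B$. With $e_r$ the elementary symmetric polynomials,
$$\|\Delta_r\|_*^2=r!\,e_r(y)\le e_1(y)^r,\qquad\sum_{ij}\|(\Xi_r)_{ij}\|_*^2=(r+1)\,(r+1)!\,e_{r+1}(y). \tag{15}$$
To see this, use unitary invariance to make $B$ diagonal. Then $\Delta_r$ is a sum of principal minors of $Z$, each divided by the corresponding product of singular values and each containing $r!$ distinct multilinear monomials. The entries of $\Xi_r$ are the first derivatives of $\Delta_{r+1}$, and $\sum_i\|\partial_i\chi\|_*^2=(\deg\chi)\|\chi\|_*^2$ for homogeneous $\chi$.

**Step 2: Estimate the first $t$ rows.** Take $B=A_{11}$. Pair the first $t$ rows of $F(A+Z)/\det A_{11}$ with a unit vector. The degree-$r$ part is $c\Delta_r+\ell\Delta_{r-1}$, where $|c|\le G$ and $\ell$ is a linear form of norm $1$. Choosing $\ell$ as a coordinate shows that $\|\ell\Delta_{r-1}\|_*\le\sqrt r\,\|\Delta_{r-1}\|_*$. The norm is therefore at most
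$$G\beta^{r/2}+\sqrt r\,\beta^{(r-1)/2}\le(1+\sqrt r)\,G\beta^{r/2}. \tag{16}$$

**Step 3: Estimate the remaining rows.** Let $L$ and $U$ be the lower and upper block unitriangular matrices with $LAU=\operatorname{diag}(A_{11},S)$. Multiplication by $L$ and $U$ preserves the bordering minors. With $Z'=LZU$, the lower right block of $F(A+Z)$ therefore equals
$$\det(A_{11}+Z'_{11})\,S+\det(A_{11}+Z'_{11})\,Z'_{22}-Z'_{21}\operatorname{adj}(A_{11}+Z'_{11})\,Z'_{12}.$$
Divide by $\det A_{11}$, pair with a unit vector and take the degree-$r$ part. As polynomials in $Z'$ the three terms are orthogonal. By (15), their squared norms are at most $G^2\beta^r$, $\beta^{r-1}$ and $(r-1)\beta^{r-1}$. So the bound (16) holds again.

The map $Z\mapsto Z'$ has norm at most $\sqrt g$, so returning to $Z$ multiplies the bound by at most $g^{r/2}$. Combining the two blocks gives
$$\Gamma_r^r\le2(1+\sqrt r)^2(g\beta)^r\le(8g\beta)^r .$$
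Theorem 2 now applies with $\Gamma\le8g\beta$ and $p\le2\beta$.

**Step 4: Compare with every other algorithm.** Theorem 3 would lose a factor of order $t^2$ here. We avoid this loss by adapting the analysis of one-sided rank tests in [23].

Let $x_1,\dots,x_t>0$ be the squared singular values of the first $t$ rows of $A$. Form a random word of $k$ independent symbols. Each symbol is the letter $i$ with probability $x_i$, and is blank with the remaining probability.

**Lemma 2.** *Let $t\le\min(N,M)$. Suppose that a $k$-copy algorithm never succeeds when the first $t$ rows have rank less than $\rho$. Then $P(A)$ is at most the probability that the word has a strictly decreasing subsequence of $\rho$ letters. Moreover, a given nonempty set $\mathcal I$ of letters occurs as a decreasing subsequence with probability at most $ek/\sum_{i\in\mathcal I}x_i^{-1}$.*

*Proof.* Write $V=(\mathbb C^t\otimes\mathbb C^M)\oplus V'$. Under $U(t)\times U(M)\times U(V')$, the space $\mathrm{Sym}^kV$ is a sum of the pairwise inequivalent irreducible representations
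$$S_\lambda(\mathbb C^t)\otimes S_\lambda(\mathbb C^M)\otimes\mathrm{Sym}^{k-j}V',\qquad\lambda\vdash j\le k .$$
By Schur–Weyl duality, the weight of $|A\rangle^{\otimes k}$ in this summand is
$$\binom kj f^\lambda s_\lambda(x)\Big(1-\sum_ix_i\Big)^{k-j}.$$
Here $f^\lambda$ counts standard tableaux and $s_\lambda$ is the Schur polynomial.

The tensor powers of the inputs of rank less than $\rho$ span an invariant subspace. By the weight formula, this subspace has a nonzero component in every summand for which $\lambda$ has fewer than $\rho$ rows. It therefore contains these summands, and the algorithm never succeeds on them.

By the Robinson–Schensted–Knuth correspondence, the weight above is the probability that the nonblank part of the word has shape $\lambda$. The number of rows of the shape is the length of the longest strictly decreasing subsequence [24]. This proves the first claim.

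The waiting time $\tau$ for the letters of $\mathcal I$ in decreasing order is a sum of independent geometric variables with parameters $x_i$. Hence
$$\Pr(\tau\le k)\le e\,\mathbb Ee^{-\tau/k}=e\prod_{i\in\mathcal I}\Big(1+\frac{e^{1/k}-1}{x_i}\Big)^{-1}\le\frac{ek}{\sum_{i\in\mathcal I}x_i^{-1}}.\qquad∎$$

The map $F$ vanishes when the first $t$ rows are dependent, so the lemma applies with $\rho=t$. Also $A_{11}A_{11}^\dagger+A_{12}A_{12}^\dagger\le gA_{11}A_{11}^\dagger$, so $\sum_ix_i^{-1}\ge\beta/g$.

**Theorem 5.** *One exact algorithm eliminates the block below $A_{11}$ with probability at least $1/2$ from $O(g\beta\log NM)$ copies of $|A\rangle$. Every exact algorithm needs at least $\beta/(2eg)$ copies to reach this probability on $A$.*

### C. Matrix inversion

Complete elimination on an invertible $N\times N$ matrix, $N\ge2$, produces its inverse. The corresponding polynomial operation is $F(A)=\operatorname{adj}A$, of degree $N-1$. By (1) and Maclaurin's inequality, a circuit on $N-1$ copies succeeds with probability at most $\|\operatorname{adj}A\|_F^2\le N^{2-N}$.

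Order the singular values as $\sigma_1\ge\dots\ge\sigma_N$, and put
$$y_i=\sigma_i^{-2},\qquad y'=(y_1,\dots,y_{N-1}),\qquad\beta'=\sum_{i<N}y_i\ge N-1 .$$

**Step 1: Apply the algorithm defined by $\bar H$.** We have $e_{r+1}(y)=y_Ne_r(y')+e_{r+1}(y')\le e_1(y)e_r(y')$. Thus (15) gives
$$\bar\Gamma_r^r\le\frac{(r+1)\,(r+1)!\,e_{r+1}(y)}{e_1(y)}\le(r+1)^2\beta'^r .$$
If $k\ge8\beta'$, then $\kappa\ge7\beta'$. Since $\sum_{r\ge0}(r+1)^27^{-r}=49/27<2$, inequality (11) gives $P\ge1/2$.

**Step 2: Compare with every other algorithm.** The adjugate vanishes on matrices of rank less than $N-1$. Apply Lemma 2 with $t=N$ and $\rho=N-1$. A strictly decreasing subsequence of length $N-1$ contains all even letters or all odd letters. Because the $y_i$ are nondecreasing, each of these two sets has $\sum y_i\ge\beta'/2$. Hence $P\le4ek/\beta'$.

**Theorem 6.** *One exact algorithm prepares the encoding of $A^{-1}$ with probability at least $1/2$ whenever $k\ge8\sum_{i<N}\sigma_i^{-2}$. Every exact algorithm needs $k\ge\frac1{22}\sum_{i<N}\sigma_i^{-2}$ to reach this probability on $A$.*

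For matrices of bounded condition number the cost is $\Theta(N^2)$ copies. The smallest singular value does not enter the bound.

## V. Conclusion

On one copy, the optimal success probabilities for row addition, row swapping and trace calculation are $G^2/\varphi^2$, $1$ and $|\operatorname{tr}A|^2/N$, and $O(\log N)$ gates attain them. For any polynomial operation of fixed degree, the number of copies needed on each input is $1+\Gamma$, up to a logarithmic factor. One algorithm achieves this on all inputs by moving the normalization onto copies that are later discarded. The resulting bounds are tight up to constants for products and inverses, and up to a logarithm for elimination with bounded multipliers.

Three questions remain open. The first is the gate complexity of the collective algorithms. The second is the exact cost of serving all inputs at once, which for quadratic maps is a factor between $\sqrt{\log D/\log\log D}$ and $\log D$ in the worst case. The third is how far the lower bounds, which use exactness, extend to approximate algorithms.

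## Appendix. Entrywise product of two rows

This example shows that the factor $\log 2D$ in Theorem 2 cannot be replaced by a constant. The input consists of two rows $x,y\in\mathbb C^D$ and one further amplitude that completes the normalization. Let $F=(x_iy_i)_{i\le D}$ with $D$ large. Consider all inputs with
$$|x_i|^2=\frac1{2D},\qquad|y_i|^2=\frac1{D^2}.$$

**Step 1: Compute $\Gamma$.** Here $\|F\|^2=1/(2D^2)$, $\|F^{(1)}\|^2\le1/D$ and $\|F^{(2)}\|^2\le2$. Hence $\Gamma\le2D$. By the Remark in Section III, each of these inputs has a tailored exact algorithm that uses $O(D)$ copies.

**Step 2: Average an arbitrary algorithm over the phases.** By Lemma 1, an exact algorithm has $P=\|F\|^2\langle K\rangle$ for an operator $K\ge0$ on $\mathrm{Sym}^{k-2}V$ with $T^\dagger(I\otimes K)T\le I$.

Let $|\mu\rangle$ be an occupation-number state of the $k-2$ copies, with $\mu_i$ particles in mode $x_i$. Add one particle in each of the modes $x_i$ and $y_i$, and evaluate the operator inequality on the resulting state. This gives $(\mu_i+1)\langle\mu|K|\mu\rangle\le k(k-1)$ for every $i$. Averaging over independent uniform phases of all amplitudes yields
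$$\mathbb EP\le\frac{k^2}{2D^2}\;\mathbb E\,\frac1{1+\max_i\mu_i},$$
where $\mu$ is multinomial. In particular, $\mathbb EP\ge1/2$ requires $k\ge D$.

**Step 3: Estimate the largest occupation number.** Let $k\ge D$ and $L=\lfloor\ln D/(3\ln\ln D)\rfloor$. Each $\mu_i$ is binomial with parameters $k-2$ and $1/(2D)$, so
$$\Pr(\mu_i\ge L)\ge\tfrac12(4L)^{-L}\ge D^{-1/2}.$$
Multinomial counts are negatively associated [25], so $\Pr(\max_i\mu_i<L)\le e^{-\sqrt D}$. Therefore
$$\mathbb EP\le\frac{k^2}{2D^2}\Big(\frac1L+e^{-\sqrt D}\Big).$$
An algorithm with success probability $1/2$ on all of these inputs needs $k=\Omega\big(D\sqrt{\ln D/\ln\ln D}\big)$ copies.
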